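\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\GMC}{\mathrm{GMC}}
\newcommand{\cD}{\mathcal D}
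\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Exact growth of Gaussian moments]
      {The exact growth of mixed Gaussian moments\\ in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a complex polynomial in two independent standard real Gaussian
variables. Wilson showed that if all moments of $P$ vanish, then $P$ is
one-sided: its monomials in complex coordinates have weights of a single strict
sign. We determine the size of the moments, and of the mixed moments, of every
other polynomial. Suppose that $P(0,0)=0$ and that $P$ is not one-sided. For
each polynomial $Q$, either $\E(QP^m)=0$ for all $m\ge\deg Q$, or the largest of
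any $J$ consecutive terms of this sequence, starting at $m$, has size
$\Gamma(1+\tau m)\rho^m\exp(O(m^{1-\delta}))$. Here $\tau\ge1/2$ and $\rho>0$
are read off from one face of the Newton polygon, and $J\le2\deg P$ is the spread
of the weights. For $Q=1$ the second alternative always holds. Thus the
conclusion of the two-variable Gaussian Moments Conjecture already follows from
infinitely many runs of $2\deg P$ vanishing moments, and $P-\E(P)$ is one-sided
as soon as $|\E(P^m)|^{1/m}=o(\sqrt m)$. Both $J$ and $\sqrt m$ are sharp. The
central step is the irreducibility of a differential module attached to $P$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P$ be a complex polynomial in $n$ independent standard real Gaussian
variables. The Gaussian Moments Conjecture $\GMC(n)$ of Derksen, van den Essen
and Zhao \cite{DvdEZ} predicts that
\begin{equation}\label{eq:hyp}
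  \E(P^m)=0\qquad(m\ge1)
\end{equation}
forces $\E(QP^m)$ to vanish for large $m$, whatever the polynomial $Q$. They
proved it for $n=1$. Long \cite{Long} refuted it for $n\ge3$, and Wilson
\cite{Wilson} proved it for $n=2$.

We consider two variables $X,Y$, and put
\[
  Z=\frac{X+iY}{\sqrt2},\qquad W=\frac{X-iY}{\sqrt2},\qquad U=ZW .
\]
The \emph{weight} of $Z^\alpha W^\beta$ is $\alpha-\beta$. A polynomial is
\emph{one-sided} if its weights are all positive or all negative,
\emph{two-sided} if weights of both signs occur, and \emph{radial} if it lies in
$\C[U]$. The zero polynomial counts as one-sided. Wilson's theorem says that
\eqref{eq:hyp} makes $P$ one-sided, so that $\E(QP^m)=0$ for $m>\deg Q$. His
proof is $p$-adic. It works at the face where the diagonal enters the Newton
polygon, and it exhibits nonzero moments at indices $qp$ with $p$ a large prime.

For a Laurent polynomial $R$ with exponents of both signs, much more than
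nonvanishing is known: Duistermaat and van der Kallen \cite{DvdK} proved that the
constant terms satisfy $\limsup|\CT R^m|^{1/m}>0$. We prove the Gaussian
counterpart of this quantitative statement, with the exact rate and for all mixed
moments. It is governed by the face where the diagonal \emph{leaves} the Newton
polygon.

Write $P_0=P-P(0,0)$, and let $\Newt(P)$ be the convex hull of the set $\supp P$
of exponents $(\alpha,\beta)$ of $P=\sum p_{\alpha\beta}Z^\alpha W^\beta$.
Suppose that $P_0$ is not one-sided. Then $\Newt(P_0)$ meets the diagonal and
lies in $\{\alpha+\beta\ge1\}$, so
\[
  \tau=\max\{t:(t,t)\in\Newt(P)\}\ \ge\ \tfrac12 .
\]
The \emph{outer face} is the smallest face containing $(\tau,\tau)$. It is either
this point or an edge crossing the diagonal. Put
\begin{equation}\label{eq:rho}
  R(\zeta)=\sum_{(\alpha,\beta)\text{ in the outer face}}
  p_{\alpha\beta}\,\zeta^{\alpha-\beta},
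  \qquad
  \rho=\inf_{\mathcal C}\ \max_{\zeta\in\mathcal C}|R(\zeta)| ,
\end{equation}
where $\mathcal C$ runs over the loops in $\C^*$ of winding number one. Then
$\rho>0$ by Lemma \ref{lem:loop}. Finally, let $J$ be the largest weight of $P$
minus the smallest if $P$ is two-sided, and let $J=1$ otherwise. In both cases
$J\le2\deg P$.

\begin{theorem}\label{thm:main}
Let $P\in\C[X,Y]$ be such that $P_0$ is not one-sided. There is
$\delta\in(0,1)$ such that, for each nonzero $Q\in\C[X,Y]$, exactly one of the
following holds.
\begin{enumerate}
\item[(a)] $\E(QP_0^m)=0$ for every $m\ge\deg Q$.
\item[(b)] As $m\to\infty$,
\[
  \max_{0\le j<J}\bigl|\E(QP^{m+j})\bigr|
  =\Gamma(1+\tau m)\,\rho^m\exp\bigl(O(m^{1-\delta})\bigr).
\]
\end{enumerate}
If $Q$ is radial, then \textup{(b)} holds. In particular
\[
  \limsup_{m\to\infty}\Bigl(\frac{|\E(P^m)|}{\Gamma(1+\tau m)}\Bigr)^{1/m}
  =\rho>0 .
\]
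\end{theorem}

The case $Q=1$ contains Wilson's theorem and replaces \eqref{eq:hyp} by an
optimal growth condition (Corollary \ref{cor:gmc}). The window $J$ cannot be
shortened in general: for coprime $a,b\ge1$, the moments of $Z^a+W^b$ vanish
unless $a+b$ divides $m$. For general $Q$, the theorem shows that no multiplier
can lower the rate of growth without annihilating the sequence $\E(QP_0^m)$ from
$m=\deg Q$ on.

The difficulty is the lower bound, because the contribution of the outer face can
be cancelled to leading order by the other monomials. Remark \ref{rem:scope}
gives an example, together with a rotation-invariant law with nearly Gaussian
tails for which the theorem is false. We exclude total cancellation by proving
that a differential module attached to $P$ is irreducible.

Several tools come from earlier work. The residue formula for constant terms is
that of \cite{DvdK}. The subspace spanned by a monodromy orbit, used in Section
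\ref{sec:module}, is a device from the polynomial moment problem
\cite{PM,Pakovich}. The congruence in Section \ref{sec:prime} extends Wilson's
prime isolation to mixed moments. Periods and irregularity of exponential
Gauss--Manin systems are studied in general in \cite{HR,Roucairol}; we prove the
special estimates that we need.

Section \ref{sec:prelim} proves the upper bound, and a lower bound for
$\E(U^kP^m)$ with $k$ depending on $m$. Section \ref{sec:prime} gives a criterion
for (a). Section \ref{sec:module} constructs the module. Section
\ref{sec:generic} proves that it is irreducible when the variance is an
indeterminate, and Section \ref{sec:transport} specializes the variance. Section
\ref{sec:proof} deduces the theorem, and Section \ref{sec:remarks} contains
examples and corollaries.

\section{Circle averages and the outer face}\label{sec:prelim}

From now until Section \ref{sec:remarks}, $P_0$ is not one-sided. Constants $C$
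and implied constants may depend on $P$ and $Q$. We abbreviate
\[
  \mu_m=\E(QP^m),\qquad w_m=\Gamma(1+\tau m)\rho^m,\qquad
  \ell_\gamma(\alpha,\beta)=\beta+\gamma(\alpha-\beta).
\]
Substitute $Z=z$ and $W=u/z$, so that $Z^\alpha W^\beta=u^\beta z^{\alpha-\beta}$.
Polar coordinates give $\E(Z^\alpha W^\beta)=\delta_{\alpha\beta}\,\alpha!$. Thus
$\E=\cL\circ\CT$, where $\CT$ is the constant term in $z$ and $\cL(u^j)=j!$. Put
\[
  F_Q=\sum_{m\ge0}\CT(QP^m)\,y^{-m-1},\qquad F=F_1,\qquad
  g_Q=\cL F_Q=\sum_{m\ge0}\mu_m\,y^{-m-1}.
\]
Adding a constant to $P$ translates $y$ in these series.

Let $\cS$ be the ring of those series in $\C[u]((1/y))$ in which the coefficient
of every power of $u$ is a rational function of $y$. It contains $\C(y)[u]$ and
is stable under $\partial_u$ and $\partial_y$. It also contains $F_Q$, because
$\CT(QP_0^m)$ is divisible by $u^{\lceil m/2\rceil}$. Integration by parts gives
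\begin{equation}\label{eq:parts}
  \cL\bigl((\partial_u-1)\psi\bigr)=-\psi(0,y)\in\C(y)\qquad(\psi\in\cS).
\end{equation}

A nonzero operator $D\in\C(y)[\partial_y]$, after left multiplication by a
rational function, has the form $\sum_{j=0}^{j_1}y^jp_j(y\partial_y)$ with
polynomials $p_j$ and $p_{j_1}\ne0$. If $j_0$ is the largest index at which
$\deg p_j$ is maximal, then $\irr D=j_1-j_0$ is the \emph{irregularity} of $D$ at
infinity. It equals the sum of the degrees in $y$ of the nonzero exponential
parts of a basis of formal solutions \cite[Ch.~3]{vdPS}. Hence it is an invariant
of the differential module of $D$, it is additive in exact sequences and in
products of operators, and it vanishes if all solutions are algebraic. If
$Dg_Q\in\C(y)$, we choose the multiplier so that $Dg_Q$ is a polynomial, and then
\begin{equation}\label{eq:rec}
  \sum_{j=0}^{j_1}p_j(-m-j-1)\,\mu_{m+j}=0\qquad(m\ge0).
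\end{equation}

The first lemma is the one-variable theorem of \cite{DvdK} in the form we need.
Averaging over the roots is a known route to that theorem, used for instance in
Monsky's algebraic proof.

\begin{lemma}[Optimal loop]\label{lem:loop}
Let $R$ be a nonzero constant or a Laurent polynomial with exponents of both
signs, and define $\rho$ as in \eqref{eq:rho}. Then $\rho>0$, and the infimum is
attained by a rectifiable loop. For some $C$, the inequality
$|\CT R^m|\ge m^{-C}\rho^m$ holds on an infinite set of integers with bounded
gaps.
\end{lemma}

\begin{proof}
Assume $R$ is not constant. The sets $E_t=\{|R|\le t\}\subset\C^*$ are compact
and semialgebraic. Hence $E_\rho$ is a deformation retract of a neighbourhood,
and this neighbourhood contains $E_t$ for some $t>\rho$. So $E_\rho$ contains a
loop of winding number one, which can be taken semialgebraic. As $E_0$ is finite,
$\rho>0$.

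Integration over this loop shows that $f(y)=\sum\CT(R^m)y^{-m-1}$ converges for
$|y|>\rho$. By the residue theorem $f=-\sum\zeta_i'/\zeta_i$, summed over those
roots $\zeta_i(y)$ of $R=y$ that tend to $0$ as $y\to\infty$. Suppose $f$
converges for $|y|>t$, where $0<t<\rho$. The set $E_t$ does not separate $0$ from
$\infty$, and by the maximum principle each component of its complement in the
sphere contains one of these points. So the complement is connected, and
monodromy over $|y|>t$ permutes the roots transitively while fixing $f$. By
averaging, $f$ is a multiple of the sum of $\zeta_i'/\zeta_i$ over all roots.
This sum is zero, since the product of the roots is constant. But
$f=y^{-1}+\cdots$, a contradiction.

Thus the dominant singularities of the algebraic function $f$ have modulus
$\rho$. Singularity analysis \cite[Thm.~VII.8]{FS} gives
$\CT R^m=\rho^mm^\theta(\sum_{j=1}^sC_j\omega_j^m+o(1))$ with $s\ge1$, nonzero
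$C_j$ and distinct $\omega_j$ of modulus one. By the Vandermonde determinant, the
sum is bounded away from zero for one of any $s$ consecutive values of $m$.
\end{proof}

\begin{lemma}[Outer face]\label{lem:outer}
There is $\varepsilon\in(0,1)$, depending only on $P$, with the following
properties.
\begin{enumerate}
\item[(i)] For every $Q$ we have $|\mu_m|\le w_m\exp(O(m^{1-\varepsilon}))$.
\item[(ii)] For each $m$ in an infinite set with bounded gaps, $\CT P^m$ has
degree $\tau m$ in $u$, and there is $k=O(m^{1-\varepsilon})$ with
$|\E(U^kP^m)|\ge w_m\exp(-O(m^{1-\varepsilon}\log m))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the diagonal leaves $\Newt(P)$ at $(\tau,\tau)$, some $\ell_\gamma$ attains
its maximum $\tau$ over $\Newt(P)$ exactly on the outer face. For complex $u$
with $|u|\ge1$, the principal branch of $\log u$, and $\zeta$ on an optimal loop,
we then have $P(u,u^\gamma\zeta)=u^\tau(R(\zeta)+O(|u|^{-\varepsilon}))$ for some
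$\varepsilon\in(0,1)$. Integrating over the loop gives
\[
  |\CT(QP^m)|\le C|u|^{\tau m+C_Q}\bigl(\rho+C|u|^{-\varepsilon}\bigr)^m ,
\]
where $C_Q\ge0$, and $C_Q=0$ for $Q=1$. Put $N=\lfloor\tau m+C_Q\rfloor$ and write
\[
  \CT(QP^m)=\sum_{i=0}^Nx_i\,\frac{u^{N-i}}{(N-i)!} .
\]
Cauchy's inequality on $|u|=N/(4e)$, together with $(N-i)!\le N!\,(e/N)^i$, yields
\begin{equation}\label{eq:xi}
  |x_i|\le4^{-i}\,w_m\exp(Cm^{1-\varepsilon}).
\end{equation}
As $\mu_m=\sum x_i$, this proves (i).

Now let $Q=1$, and let $m$ be large with $|\CT R^m|\ge m^{-C}\rho^m$. Then
$N=\tau m$ and $x_0=N!\CT R^m$, so $|x_0|\ge m^{-C}w_m$. We have
$\E(U^kP^m)/k!=\sum_ix_i\binom{N-i+k}{k}$. Comparing coefficients of $t^s$ in
$(1-t)^N(1-t)^{-(N-i+1)}=(1-t)^{i-1}$ gives
\[
  \sum_{k=0}^s(-1)^{s-k}\binom N{s-k}\frac{\E(U^kP^m)}{k!}
  =x_0+(-1)^s\sum_{i>s}\binom{i-1}{s}x_i .
\]
Take $s=\lceil C'm^{1-\varepsilon}\rceil$ with $C'$ large. By \eqref{eq:xi} and
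$\binom{i-1}s\le2^i$, the right side has modulus at least $|x_0|/2$. Hence
$|\E(U^kP^m)|\ge\frac12(N+1)^{-s}|x_0|$ for some $k\le s$.
\end{proof}

\section{Prime isolation with a multiplier}\label{sec:prime}

\begin{lemma}[Regular equations force vanishing]\label{lem:prime}
If $Dg_Q\in\C(y)$ for a nonzero operator $D$ with $\irr D=0$, then
$\E(QP_0^m)=0$ for every $m\ge\deg Q$.
\end{lemma}

\begin{proof}
After translating $y$ we may assume $P=P_0$. Suppose $\mu_{m_0}\ne0$ for some
$m_0\ge\deg Q$. Consider the $\Qbar$-algebra generated by the nonzero
coefficients of $P$, of $Q$ and of the $p_j$ in \eqref{eq:rec}, by their
inverses, and by $1/\mu_{m_0}$. By the Nullstellensatz it maps to $\Qbar$, so we
may assume that all these numbers are algebraic. (This reduction is attributed to
Boyarchenko in \cite{DvdEZ}.)

\smallskip
\noindent\emph{The sequence terminates.} Since $\deg p_j\le\deg p_{j_1}$ for all
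$j$, the recurrence \eqref{eq:rec} and its conjugates show that every conjugate
of $\mu_m$ is $O(C^m)$. This bound survives multiplying $P$ and $Q$ by positive
integers, so we may assume their coefficients lie in the ring of integers
$\mathfrak o$ of a number field. Then $\mu_m/\lceil m/2\rceil!$ lies in
$\mathfrak o$, and its norm tends to zero. Hence $\mu_m=0$ for large $m$.

\smallskip
\noindent\emph{Choice of a face.} The function
$\gamma\mapsto\min_{\supp P}\ell_\gamma$ is concave and piecewise linear, and it
is bounded above because $\Newt(P)$ meets the diagonal. Let $t>0$ be its maximum,
and let $\gamma$ be a maximizer nearest to $[0,1]$. Exchanging $Z$ and $W$
replaces $\gamma$ by $1-\gamma$, so we may assume $\gamma\ge0$. We claim that
\begin{equation}\label{eq:nonneg}
  \ell_\gamma\ge0\quad\text{on }\supp H,\qquad\text{where }H=QP^{m_0}.
\end{equation}
This is clear if $\gamma\le1$. If $\gamma>1$, then $\gamma$ is the smallest
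maximizer, so the minimum $t$ is attained at an exponent of positive weight,
whence $t\ge\gamma$. On $\supp H$ we then have
$\ell_\gamma\ge m_0\gamma-(\gamma-1)\deg Q\ge0$.

Because $\gamma$ is a maximizer, the part of $P$ on the face $\ell_\gamma=t$ is
not one-sided. Therefore, for some $q\ge1$, the number $N=qt$ is an integer and
the coefficient $c$ of $U^N$ in $P^q$ is nonzero. Indeed, this follows from Lemma
\ref{lem:loop} if the face has weights of both signs, and otherwise $q=1$ works.

\smallskip
\noindent\emph{The congruence.} Write $P^q=\sum c_{\alpha\beta}Z^\alpha W^\beta$,
and let $p>\deg H$ be prime. Then
\[
  P^{qp}=\sum c_{\alpha\beta}^{\,p}Z^{p\alpha}W^{p\beta}+pP_1 ,
\]
where $P_1\in\mathfrak o[Z,W]$ and $\ell_\gamma\ge pN$ on $\supp P_1$. By
\eqref{eq:nonneg}, $\E(HP_1)$ is divisible by $(pN)!$. As $p>\deg H$, a monomial
of $H$ times $Z^{p\alpha}W^{p\beta}$ has weight zero only if both factors do. If
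$h_i$ denotes the coefficient of $U^i$ in $H$, we obtain
\[
  \frac{\mu_{m_0+qp}}{(pN)!}\equiv
  \sum_{i\ge0}\sum_{j\ge N}h_i\,c_{jj}^{\,p}\,\frac{(i+pj)!}{(pN)!}
  \equiv c^{\,p}\sum_ih_i\,i!=c^{\,p}\mu_{m_0}\pmod{p\mathfrak o}.
\]
Thus $\mu_{m_0+qp}\ne0$ whenever $p$ does not divide the norm of $c\mu_{m_0}$,
which is a contradiction.
\end{proof}

\section{The module of circle averages}\label{sec:module}

In Sections \ref{sec:module}--\ref{sec:transport}, $P$ is two-sided. Write
\[
  P=\sum_{j=-b}^{a}c_j(u)z^j,\qquad a,b\ge1,\quad c_ac_{-b}\ne0,\quad J=a+b .
\]
Since $P$ is a polynomial in $z$ and $u/z$, we have $c_{-b}(0)=0$.

Setting $y=P$ makes $L=\C(u,z)$ an extension of $\C(u,y)$ of degree $J$, to which
the commuting derivations $\partial_u,\partial_y$ extend. Let $z_1,\dots,z_J$ be
the roots of $P=y$ as Puiseux series in $1/y$. We number them so that
$z_1,\dots,z_b$ have order $y^{-1/b}$; the others have order $y^{1/a}$. Let
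$\Lambda$ be the field they generate over $\C(u,y)$, and $G$ its Galois group.
This group is transitive, and the monodromy about $y=\infty$ is an element
$g_\infty\in G$ whose two cycles are the two sets of roots. Put $v_i=1-b/J$ for
$i\le b$ and $v_i=-b/J$ for $i>b$, so that $\sum v_i=0$, and define
\[
  \sigma(f)=\sum_{i=1}^Jv_if(u,z_i)\quad(f\in L),\qquad
  \cV=\sigma(L)\subset\C(u)((1/y)).
\]
The map $\sigma$ is $\C(u,y)$-linear and commutes with both derivations.

\begin{lemma}[Simplicity]\label{lem:simple}
The module $\cV$ is simple over $\C(u,y)[\partial_u,\partial_y]$, and
$\partial_y$ is injective on it. Every $\psi\in\cV$ equals $\sigma(f)$ for some
$f$ such that $f(u,z_1)$ is a $\C$-linear combination of conjugates of $\psi$.
\end{lemma}

\begin{proof}
Let $V\subset\C^J$ be the span of the orbit $Gv$. Its vectors have coordinate sum
zero, so those fixed by $g_\infty$ are the multiples of $v$. In a decomposition
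$V=V_1\oplus V_2$ into subrepresentations, both components of $v$ are fixed by
$g_\infty$, so $v$ lies in one summand. Hence $V$ is irreducible. As $V$ is
spanned by real vectors, $\C^J=V\oplus V^\perp$ for the standard bilinear form.

The map $f\mapsto(f(u,z_i))_i$ identifies $\Lambda\otimes_{\C(u,y)}L$ with
$\Lambda^J$. A subspace of $\Lambda^J$ stable under both derivations has a
constant reduced echelon basis. By Galois descent, the submodules of $L$
therefore correspond to the subrepresentations of $\C^J$. The kernel of $\sigma$
corresponds to $V^\perp$, so $\cV$ is simple.

Given $\psi$, choose $f$ with $\sigma(f)=\psi$ in the submodule corresponding to
$V$. Then $f(u,z_1)$ is the pairing of $(f(u,z_i))_i$ with the projection to $V$
of the first basis vector. This projection is a combination of the vectors $gv$,
which proves the last assertion. Finally, if $\partial_y\psi=0$, then
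$\psi\in\C(u)$ is fixed by $G$. The sum of its conjugates is zero because
$\sum v_i=0$, so $\psi=0$.
\end{proof}

Let $x$ be one of the variables $u,y$, and $x'$ the other. Let $\cO_x$ be the
integral closure of $\C(x')[x]$ in $L$. Let $\cT_x\supset\cO_x$ consist of those
$f\in L$ for which no Puiseux expansion in $x-\xi$, with
$\xi\in\overline{\C(x')}$, contains a negative \emph{integer} power. Termwise
differentiation shows that $\cT_x$ is a module over
$\cD_x=\C(x')[x][\partial_u,\partial_y]$. Put $\cF_x=\sigma(\cT_x)$.

\begin{lemma}[Minimal extension]\label{lem:minimal}
If $f\in\cT_x$ and $\mathfrak a$ is a nonzero ideal of $\cO_x$, then
$f\in\mathfrak a+\partial_x^j\mathfrak a$ for all large $j$. Consequently $\cF_x$
is the smallest nonzero $\cD_x$-submodule of $\cV$.
\end{lemma}

\begin{proof}
Consider the finitely many primes of $\cO_x$ that are ramified, divide
$\mathfrak a$, or are poles of $f$. At each of them, integrate the expansion of
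$f$ termwise $j$ times. No logarithm appears, and for large $j$ the result lies
in the completion of $\mathfrak a$. Approximate these primitives to high order by
one element $h\in\cO_x$. Then $h\in\mathfrak a$ and
$f-\partial_x^jh\in\mathfrak a$, because $\partial_x$ preserves integrality at
the other primes.

A nonzero submodule of $\cV$ spans $\cV$ over $\C(u,y)$, by Lemma
\ref{lem:simple}. Since $\cO_x$ is finite over $\C(x')[x]$, the submodule
contains $\sigma(\mathfrak a)$ for some $\mathfrak a\ne0$, and hence contains
$\cF_x$.
\end{proof}

\begin{lemma}[Position of the circle averages]\label{lem:position}
\leavevmode
\begin{enumerate}
\item[(i)] $F=-\sigma(\partial_yz/z)\in\cF_u\subset\cS$, and
$\cF_y=\C(u)F+\partial_y\cF_y$.
\item[(ii)] For every $Q$ there is a nonzero $D_0\in\C(y)[\partial_y]$ with
$\irr D_0=0$ and $D_0F_Q\in\cF_u$.
\item[(iii)] If $0\ne q\in\C[u]$, then $qF\notin(\partial_u-1)\cV$.
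\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega=\partial_yz/z=1/(zP_z)$. The series $F_Q$ is the sum of the residues
of $Q\,dz/(z(y-P))$ at $0,z_1,\dots,z_b$. The residue at $z_i$ is
$-(Q\omega)(u,z_i)$. The residues at $0$ and $\infty$ lie in $\C(u)[y]$, and they
vanish when $Q=1$. As the sum of all residues is zero,
\begin{equation}\label{eq:FQ}
  F=-\sigma(\omega),\qquad F_Q+\sigma(Q\omega)\in\C(u)[y].
\end{equation}

Consider an expansion in $u-\xi$. If $\xi\notin\C$, then $(c_ac_{-b})(\xi)\ne0$,
so $z$ is a unit there and all exponents of $Q\omega$ exceed $-1$. If $\xi\in\C$,
then $\partial_y$ acts on the coefficients only, so all exponents of $\omega$ are
nonnegative. Thus $\omega\in\cT_u$ and $F\in\cF_u$. Since $\cV\cap\cS$ is a
$\cD_u$-module containing $F$, Lemma \ref{lem:minimal} gives $\cF_u\subset\cS$.

We have $\cO_y=\C(u)[z,z^{-1}]$, and $\omega\in\cT_y$ because $z$ is a unit of
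this ring. For $f\in\cO_y$, write $zP_zf=\sum f_j(u)z^j$. Then
$f=f_0\omega+\partial_y\sum_{j\ne0}f_jz^j/j$. Together with
$\cT_y=\cO_y+\partial_y\cT_y$, this completes (i).

For (ii), we saw that negative integer powers occur in the expansions of
$Q\omega$ only at constants $\xi$. There are finitely many such terms, and their
coefficients are algebraic functions of $y$. The $\C$-span of the conjugates of
these coefficients and of $1,y,\dots,y^s$ is the solution space of an operator
$D_0\in\C(y)[\partial_y]$ with $\irr D_0=0$. Then $D_0(Q\omega)\in\cT_u$, and for
large $s$ equation \eqref{eq:FQ} gives $D_0F_Q\in\cF_u$.

For (iii), call an element of $\Lambda$ \emph{logarithmic} if its expansions in
$y-\eta$, for $\eta\in\overline{\C(u)}$, have only exponents greater than $-1$,
and its expansions at $y=\infty$ are $O(1/y)$. The conjugates of $\omega$ are
logarithmic, and so is $qF$. Suppose $qF=(\partial_u-1)\psi$ with $\psi\in\cV$.
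If an expansion of $\psi$ began with $c(u)(y-\eta)^t$, where $t\le-1$, then that
of $qF$ would begin with $-tc\eta'(y-\eta)^{t-1}$ when $\eta'\ne0$, and with
$(c'-c)(y-\eta)^t$ when $\eta'=0$. Here $c'\ne c$ because $c$ is algebraic and
nonzero. This is impossible, and the same reasoning applies at infinity. So
$\psi$ is logarithmic.

By Lemma \ref{lem:simple}, $\psi=\sigma(f)$ with $f$ logarithmic. On the
projective $z$-line over $\C(u)$, the form $f\,dy$ has at most simple poles at
$0$ and $\infty$ and no other poles, so it is a multiple of $dz/z$. Hence
$\psi=hF$ with $h\in\C(u)$, and $qF=(h'-h)F+h\,\partial_uF$. The coefficient of
$y^{-1}$ gives $q=h'-h$. So $h\ne0$ and $\partial_uF=0$, contrary to Lemma
\ref{lem:outer}(ii).
\end{proof}

\section{Irreducibility for generic variance}\label{sec:generic}

By \eqref{eq:parts}, the module relevant to the moments is
$\cF_u/(\partial_u-1)\cF_u$. We first replace the density $e^{-u}$ by
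$e^{-\lambda u}$ with $\lambda$ an indeterminate. Accordingly we write $\lambda$
for the operator $\partial_u$ and put $K=\C(\lambda)$, so that $[u,f]=-f'$ for
$f\in K$.

We use the following standard facts about the Weyl algebras $A_n$ in
characteristic zero \cite{Bjork,Coutinho}. A module is holonomic exactly when it
has an exhaustive filtration $\Gamma_j$, compatible with the Bernstein
filtration, with $\dim\Gamma_j=O(j^n)$, and it then has finite length. An
algebraic function generates a holonomic module. If $\cN$ is holonomic over
$A_2=\C[u,y][\partial_u,\partial_y]$, then $\cN/\partial_y\cN$ is holonomic over
$\C[u][\partial_u]$. By Kashiwara's lemma, a holonomic module over the latter
ring which is $\C[u]$-torsion has a finite $\C[\partial_u]$-basis of eigenvectors
of $u$.

\begin{lemma}[Generic irreducibility]\label{lem:generic}
The differential module $\overline K(y)\otimes_{\C(y)[\lambda]}\cF_u$ has no
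nonzero proper $\overline K(y)[\partial_y]$-submodule.
\end{lemma}

\begin{proof}
Let $\cN$ be a simple $A_2$-submodule of $A_2F\subset\cV\cap\cS$. By Lemma
\ref{lem:minimal}, $\C(x')\cN$ contains $\cF_x$. So $\cN$ meets $\cF_x$
nontrivially and is contained in it. Thus $\C(y)\cN=\cF_u$ and $\C(u)\cN=\cF_y$.

\smallskip
\noindent\emph{A nonzero torsion module.} Let $\res$ denote the coefficient of
$y^{-1}$, so that $\res F=1$. It induces a nonzero, hence surjective, map of
$\C[u][\partial_u]$-modules $\cN/\partial_y\cN\to\C[u]$. By Lemma
\ref{lem:position}(i), its kernel $T$ is $\C[u]$-torsion. We claim that $T\ne0$.

Put $\Psi=-\sigma(\partial_uz/z)$, so that $\partial_y\Psi=\partial_uF$. We have
$z_1\cdots z_b=\pm c_{-b}y^{-1}(1+O(1/y))$ and $z_1\cdots z_J=\pm c_{-b}/c_a$.
Hence the coefficient of $y^0$ in $\Psi$ is
\begin{equation}\label{eq:pole}
  -\frac aJ\,\frac{c_{-b}'}{c_{-b}}-\frac bJ\,\frac{c_a'}{c_a} .
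\end{equation}
Since $c_{-b}(0)=0$, this has a strictly negative residue at $u=0$. Choose
$\phi\in\cN$ with $\res\phi=1$, and write $\phi=F+\partial_y\psi$ with
$\psi\in\cF_y$. Then $\partial_u\phi=\partial_y(\Psi+\partial_u\psi)$ defines an
element of $T$. If this element were zero, the injectivity of $\partial_y$ would
give $\Psi+\partial_u\psi\in\cN\subset\C[u]((1/y))$. This is impossible, because
the derivative of a rational function cannot cancel the residue of
\eqref{eq:pole}.

\smallskip
\noindent\emph{Endomorphisms are scalar.} Put
$\cM=K\otimes_{\C[\lambda]}\cN$ and $A=K[y][\partial_y]$. As
$K\otimes_{\C[\lambda]}\C[u]=0$, the space $H=\cM/\partial_y\cM$ equals
$K\otimes T$. By Kashiwara's lemma it is nonzero and has a finite $K$-basis $h_i$
with $uh_i=u_ih_i$ and $u_i\in\C$. In particular $\cM\ne0$. Being a localization
of $\cN$, it is simple over the ring $A[u]$ generated by $A$ and $u$. It also has
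finite length over $A$: for a filtration $\Gamma_j$ of $\cN$ as above,
$(j+1)\dim_KK\Gamma_j\le\dim_\C\Gamma_{2j}=O(j^2)$.

The algebra $\cE=\End_A\cM$ is stable under $\varphi\mapsto[u,\varphi]$, and so
is the kernel of $\cE\to\End_KH$. The images of the elements of this kernel span
an $A[u]$-submodule of $\cM$ contained in $\partial_y\cM\ne\cM$. Hence the kernel
is zero.

The matrix units $E_{ij}$ of $\End_KH$ satisfy $[u,E_{ij}]=(u_i-u_j)E_{ij}$. So
$\End_KH$, with the connection $-[u,\cdot\,]$, is a direct sum of differential
modules of rank one over $K$, each generated by an eigenvector of $[u,\cdot\,]$.
Its submodule $\cE$ is a sum of modules of the same kind. Thus $\cE$ is spanned
over $K$ by nonzero elements $\varphi$ with $[u,\varphi]=c\varphi$ and $c\in\C$.
The entries of such a $\varphi$ are rational solutions of $f'=(u_i-u_j-c)f$.
They are therefore constant, and zero unless $u_i-u_j=c$. If $c\ne0$, then
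$\varphi$ is nilpotent, so its kernel is a nonzero $A[u]$-submodule of $\cM$,
which contradicts $\varphi\ne0$. If $c=0$, choose an eigenvalue $\kappa\in\C$ of
the matrix of $\varphi$. Then $\varphi-\kappa$ is a noninvertible
$A[u]$-endomorphism of $\cM$, hence zero. We conclude that $\cE=K$.

\smallskip
\noindent\emph{Irreducibility.} Let $K'$ be a finite Galois extension of $K$, and
put $\cM'=K'\otimes_K\cM$ and $A'=K'\otimes_KA$. Then $\End_{A'}\cM'=K'$. The
socle of $\cM'$ over $A'[u]$ is nonzero and Galois stable, so by descent it is
all of $\cM'$. As there are no nontrivial idempotent endomorphisms, $\cM'$ is
simple over $A'[u]$.

Let $S$ be a simple $A'$-submodule, and put $S_j=S+uS+\dots+u^jS$ and $S_{-1}=0$.
These are $A'$-modules, and multiplication by $u^j$ induces an $A'$-linear
surjection $S\to S_j/S_{j-1}$. Their union is $\cM'$, which has finite length, so
there is a least $j$ with $S_j=\cM'$. The composite
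$\cM'\to S_j/S_{j-1}\cong S$ is a nonzero endomorphism of $\cM'$ with image $S$.
It is a scalar, so $S=\cM'$. Localizing from $K'[y]$ to $K'(y)$ and letting $K'$
vary proves the lemma.
\end{proof}

\section{Specialization of the variance}\label{sec:transport}

Put $\widetilde M=\cT_u[\lambda^{-1}]$ and $M=\cF_u[\lambda^{-1}]$. For $c\ne0$
let
\[
  M_c=M/(\lambda-c)M=\cF_u/(\partial_u-c)\cF_u .
\]
Generic irreducibility does not by itself say anything about $M_1$. We shall use
period integrals to carry a submodule of $M_1$ to every $M_c$ with $c>0$.

Suppose one of the modules $\widetilde M$, $M$ has a basis over
$\C(y)[\lambda^{\pm1}]$, written as a column $\mathbf f$, with
$\partial_y\mathbf f=\mathbf A\mathbf f$ and $u\mathbf f=\mathbf B\mathbf f$. Its
\emph{system} is the integrable system
\begin{equation}\label{eq:system}
  \partial_y\mathbf x=\mathbf A\mathbf x,\qquad
  \partial_\lambda\mathbf x=-\mathbf B\mathbf x\qquad(\re\lambda>0).
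\end{equation}
Let $\xi_1,\dots,\xi_r\in\overline{\C(y)}$ be the $u$-coordinates of the
geometric ramification points of $\cO_u$ over $\C(y)[u]$, a point of index $n$
being listed $n-1$ times. For a finite set $\Sigma\subset\C$, put
$\nu(y)=2+|y|+\sum_{\eta\in\Sigma}|y-\eta|^{-1}$. A function is \emph{moderate}
if it is bounded by a power of $\nu$.

\begin{lemma}[Period matrix]\label{lem:period}
The module $\widetilde M$ is free of rank $r$ over $\C(y)[\lambda^{\pm1}]$. For
every sufficiently large finite $\Sigma$, the set $\C\setminus\Sigma$ has a
finite partition into contractible semialgebraic cells with the following
properties. On each cell the functions $\arg(y-\eta)$, $\eta\in\Sigma$, are
bounded, and the system of $\widetilde M$ has a fundamental matrix
\[
  \Pi(\lambda,y)=\Phi(\lambda,y)\,
  \diag\bigl(e^{-\lambda\xi_1(y)},\dots,e^{-\lambda\xi_r(y)}\bigr)
\]
in which $\Phi$ and $\Phi^{-1}$ are moderate for each fixed $\lambda>0$.
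\end{lemma}

\begin{proof}
\emph{Generators.} Let $\Omega\subset\cT_u$ consist of the elements whose
expansions at finite $u$ have only exponents greater than $-1$. Then
$\partial_u\cO_u\subset\Omega$ and $\dim_{\C(y)}\Omega/\cO_u=r$. Let $\deg f$ be
the largest exponent of $u$ in the expansions of $f$ at $u=\infty$. On
$\Omega\setminus\{0\}$ its values form a discrete set that is bounded below.
Choose $f_1,\dots,f_r\in\Omega$ lifting a basis of $\Omega/\cO_u$ and adapted to
the degree filtration. Thus each $f\in\Omega$ is a $\C(y)$-combination of those
$f_j$ with $\deg f_j\le\deg f$, plus some $h\in\cO_u$ with $\deg h\le\deg f$. In
$\widetilde M$ we have $h=\lambda^{-1}\partial_uh$, and
$\deg\partial_uh\le\deg f-1$. Iterating, we write $f$ as a finite
$\C(y)$-combination of elements $\lambda^{-l}f_j$ with $l\ge0$ and
$\deg f_j\le\deg f-l$.

By Lemma \ref{lem:minimal}, the $f_j$ therefore generate $\widetilde M$. Taking
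$f=uf_i$ gives $u\mathbf f=\mathbf B\mathbf f$ with
\begin{equation}\label{eq:trace}
  \tr\mathbf B\in\C(y)+\lambda^{-1}\C(y).
\end{equation}

\smallskip
\noindent\emph{Contours.} Take $\Sigma$ so large that, for $y\notin\Sigma$, the
ring $\cO_u$ specializes to a branched covering of the $u$-plane with the generic
configuration of branch points. At a ramification point of index $n$ over $\xi$,
lift the ray $\xi+[0,\infty)$ in its $n$ possible ways, passing just above any
further branch point on the ray. Subtracting one lift from the others gives $n-1$
contours. Call all these contours $\Delta_1,\dots,\Delta_r$, and put
\[
  \Pi_{ij}=\int_{\Delta_j}e^{-\lambda u}f_i\,du .
\]
For $f\in\cT_u$ the form $e^{-\lambda u}f\,du$ has no residues. So each contour
may be moved off the ramification points, and its projection may be kept fixed
when $y$ varies a little. Integration then turns $\partial_u$, $u$ and
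$\partial_y$ into $\lambda$, $-\partial_\lambda$ and $\partial_y$.

Choose the cells so that on each of them the $\xi_i$ are continuous and the signs
of all $\im(\xi_i-\xi_j)$ and $\im(y-\eta)$ are constant. On a cell the contours
vary continuously up to homotopy, so the columns of $\Pi$ are restrictions of
solutions of \eqref{eq:system}.

\smallskip
\noindent\emph{The determinant.} At a point of index $n$, write $u-\xi=t^n$ and
$f\,du=\sum_{l\ge1}f^{(l)}t^{l-1}dt$ for $f\in\Omega$. By Watson's lemma, the
integral over the $k$th contour at this point has the expansion
\[
  \frac{e^{-\lambda\xi}}n\sum_{l\ge1}\bigl(e^{2\pi ikl/n}-1\bigr)\,
  \Gamma(l/n)\,f^{(l)}\lambda^{-l/n}\qquad(\lambda\to+\infty).
\]
The matrix $(e^{2\pi ikl/n}-1)_{1\le k,l<n}$ is invertible. The functionals
$f\mapsto f^{(l)}$ with $1\le l<n$, taken over all ramification points, form a
basis of the dual of $\overline{\C(y)}\otimes\Omega/\cO_u$. It follows that
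\begin{equation}\label{eq:det}
  \det\Pi\sim\vartheta(y)\,\lambda^{-r/2}\,e^{-\lambda\sum\xi_j}
\end{equation}
with $\vartheta$ a nonzero algebraic function, whose zeros and poles we put in
$\Sigma$. In particular the $f_i$ are linearly independent over
$\C(y)[\lambda^{\pm1}]$. Since $\partial_\lambda\log\det\Pi=-\tr\mathbf B$,
equation \eqref{eq:trace} shows that \eqref{eq:det} is an equality.

\smallskip
\noindent\emph{The entries.} By Lemma \ref{lem:minimal},
$f_i=h_i+\partial_u^s\tilde h_i$ with $h_i,\tilde h_i\in\cO_u$, so we may
integrate $h_i+\lambda^s\tilde h_i$ in place of $f_i$. These functions are
integral over $\C(y)[u]$. For large $\Sigma$ they are therefore bounded by
$\nu(y)^C(1+|u|)^C$ on all sheets, and the $\xi_j$ are moderate. Hence
$\Phi_{ij}=e^{\lambda\xi_j}\Pi_{ij}$ is moderate. As
$\det\Phi=\vartheta\lambda^{-r/2}$, so is $\Phi^{-1}$.
\end{proof}

\begin{lemma}[Irreducibility]\label{lem:irred}
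The module $M_1$ is finite-dimensional over $\C(y)$ and simple over
$\C(y)[\partial_y]$, and $\irr M_1\le J$.
\end{lemma}

\begin{proof}
The quotient $M$ of $\widetilde M$ is finitely generated over the principal ideal
domain $\C(y)[\lambda^{\pm1}]$ and carries a connection in $\lambda$. It is
therefore free, say of rank $r'$, and $r'\ge1$ by Lemma \ref{lem:position}(iii).
The surjection $\widetilde M\to M$ splits. So solutions of the system of $M$ are
carried to solutions of that of $\widetilde M$ by a matrix over
$\C(y)[\lambda^{\pm1}]$ with a left inverse over the same ring. We put the poles
of both matrices, and of both systems, in $\Sigma$.

\smallskip
\noindent\emph{Scaling of growth.} Let $\Xi\ne0$ be an exterior product of $l$
solutions of the system of $M$, and fix a branch of it on a cell. Its image is a
constant linear combination of exterior products of columns of $\Pi$, indexed by
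$l$-element sets $I$. By Lemma \ref{lem:period}, for fixed $c>0$,
\[
  \log\|\Xi(c,y)\|=c\max_I\Bigl(-\sum_{j\in I}\re\xi_j(y)\Bigr)+O(\log\nu(y)),
\]
where $I$ runs over the sets with nonzero coefficient. Consequently
\begin{equation}\label{eq:scaling}
  \log\|\Xi(c,y)\|=c\log\|\Xi(1,y)\|+O(\log\nu(y)).
\end{equation}

\smallskip
\noindent\emph{Transport of a submodule.} The module $M_c$ is reducible exactly
when some $l$ independent solutions, with $0<l<r'$, span at $\lambda=c$ a
subspace depending rationally on $y$. Equivalently, their exterior product is a
scalar function times a rational vector. Suppose this happens for $c=1$, say
$\Xi(1,y)=h(y)\mathbf v(y)$ with $\mathbf v$ rational. The differential equation
for $\Xi$ shows that $h'/h$ is rational. After enlarging $\Sigma$ we may
therefore assume that
\[
  h=e^{q(y)}\prod_{\eta\in\Sigma}(y-\eta)^{\kappa_\eta},\qquad
  q\in\C(y),\quad\kappa_\eta\in\C,
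\]
and that $\Sigma$ contains the poles of $q$ and the zeros and poles of
$\mathbf v$.

Continuation along a loop in $\C\setminus\Sigma$ multiplies $\Xi(1,y)$ and $h$ by
the same constant. A solution of an integrable system is determined by its value
at one point, so $\Xi(c,y)$ is multiplied by that constant too. Hence
\[
  e^{(1-c)q(y)}\,h(y)^{-1}\,\Xi(c,y)
\]
is single-valued and holomorphic on $\C\setminus\Sigma$. On each cell both
$\log|h|$ and $\log\|\Xi(1,y)\|$ equal $\re q+O(\log\nu)$. By \eqref{eq:scaling}
the displayed vector is moderate, and therefore rational. So $M_c$ is reducible
for every $c>0$.

The matrix $\mathbf A$ of $M$ is defined over a countable subfield $k_0$ of $\C$.
Choose $c>0$ transcendental over $k_0$. There is a field isomorphism
$\C\to\overline K$ over $k_0$ sending $c$ to $\lambda$. It carries $M_c$ to the
module of Lemma \ref{lem:generic}, a contradiction. Thus $M_1$ is simple.

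\smallskip
\noindent\emph{The irregularity.} It suffices to bound the irregularity of
$\widetilde M_1=\widetilde M/(\lambda-1)\widetilde M$. A ray to infinity
eventually lies in one cell. Along it, the Hukuhara--Turrittin theorem
\cite[Ch.~7]{vdPS} gives a fundamental matrix $\Phi_1\diag(e^{q_j})$, where
$\Phi_1^{\pm1}$ has polynomial growth and the $q_j$ are the exponential parts.
Counting the independent solutions of each order of growth, with this matrix and
with $\Pi(1,y)$, gives $\re(q_j+\xi_j)=O(\log|y|)$ after reordering. For a
generic ray this yields
\[
  \irr\widetilde M_1=\sum_j\max(0,\deg_y\xi_j).
\]
Let $\mathfrak d\in\C[u,y]$ be the discriminant of $z^b(P-y)$ with respect to
$z$. Up to a factor in $\C(u)$, it is the product of $y-P(u,\zeta)$ over the $J$
zeros $\zeta$ of $z^{b+1}P_z$. So $\deg_y\mathfrak d=J$. At a nonconstant $\xi$
the element $z$ is integral, so $\mathfrak d$ is locally divisible by the
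discriminant of $\cO_u$. Hence the nonconstant $\xi_j$, with their
multiplicities, are among the roots in $u$ of $\mathfrak d$. Gauss's lemma for
the valuation $-\deg_y$ now bounds the displayed sum by $J$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

If (a) holds, the binomial theorem gives $\mu_m=O(C^m)$, so the two alternatives
exclude each other. Put $\delta=\varepsilon/2$, with $\varepsilon$ from Lemma
\ref{lem:outer}. That lemma gives the upper bound in (b).

\smallskip
\noindent\emph{Step 1: $P$ is not two-sided.} Then $P=A(u)+P_1$, where $P_1$ is
one-sided and $A=c(u^\tau+c_1u^{\tau-1}+\cdots)$ with $\tau\ge1$ and $|c|=\rho$.
We have the finite sum $F_Q=\sum_j\CT(QP_1^j)(y-A)^{-j-1}$. In $\C(y)[u]$ the
derivative $A'$ is invertible modulo $y-A$, and $\partial_u-1$ is surjective.
Lowering the order of the pole step by step, we obtain
\[
  F_Q=\frac{q(u)}{d(y)\,(y-A)}+(\partial_u-1)\psi
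\]
with polynomials $q$ and $d\ne0$, and $\psi\in\C(y)[u,(y-A)^{-1}]\subset\cS$. For
radial $Q$ we take $q=Q$ and $d=1$. If $q=0$, then $g_Q$ is rational by
\eqref{eq:parts}, and Lemma \ref{lem:prime} gives (a).

Otherwise make $q$ monic, put $N=\tau m+\deg q$, and write
$qA^m=c^m\sum h_iu^{N-i}$. For fixed $i$, the number $h_i(N-i)!/N!$ tends to
$(c_1/\tau)^i/i!$. It is uniformly $O(4^{-i})$, by Cauchy's inequality on
$|u|=N/(4e)$. Hence
\[
  \cL(qA^m)\sim e^{c_1/\tau}c^mN!\,.
\]
(The resulting nonvanishing for $q=1$ is \cite[Thm.~4.9]{vdEWZ}.) The ratios of
consecutive terms tend to infinity, while the coefficients of a rational function
grow at most exponentially. So $\mu_m$ is asymptotic to a nonzero constant times
$\cL(qA^{m-\deg d})$, and (b) holds with $J=1$.

\smallskip
\noindent\emph{Step 2: the alternative for two-sided $P$.} Let
$\phi=D_0F_Q\in\cF_u$ be as in Lemma \ref{lem:position}(ii), taking $D_0=1$ if
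$Q$ is radial. If the class of $\phi$ in $M_1$ is zero, then $D_0g_Q$ is rational
by \eqref{eq:parts}, and Lemma \ref{lem:prime} gives (a). By Lemma
\ref{lem:position}(iii) this does not happen for radial $Q$.

Assume from now on that the class is nonzero. By Lemma \ref{lem:irred} it
generates $M_1$. Applying $\cL$ and \eqref{eq:parts}, we find that
\begin{equation}\label{eq:generate}
  g_{U^k}=\cL(u^kF)\in\C(y)[\partial_y]\,g_Q+\C(y)\qquad(k\ge0).
\end{equation}
Let $D_1$ generate the annihilator of the class, and put $D=D_1D_0$. Then
\begin{equation}\label{eq:D}
  Dg_Q\in\C(y),\qquad\irr D=\irr M_1\le J .
\end{equation}

\smallskip
\noindent\emph{Step 3: a large moment near every index.} We first make
\eqref{eq:generate} uniform in $k$. The algebraic function $F$ satisfies an
equation $\sum_{j=0}^sq_j\partial_u^jF=0$, with $q_j\in\C[u,y]$, that is regular
singular at $u=\infty$. Thus $\deg_uq_j<\deg_uq_s$ for $j<s$. For $k\ge s$,
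multiply by $u^k$, apply $\cL$, and integrate by parts. There are no boundary
terms, so
\[
  \cL\Bigl(F\sum_j(1-\partial_u)^j(u^kq_j)\Bigr)=0 .
\]
The leading coefficient in $u$ of the inner sum is that of $q_s$, which does not
depend on $k$. With $k_1=s+\deg_uq_s$ we obtain
\begin{equation}\label{eq:krec}
  g_{U^k}=\sum_{i=1}^{k_1}\pi_i(k,y)\,g_{U^{k-i}}\qquad(k\ge k_1),
  \qquad\pi_i\in\C(y)[k].
\end{equation}

Only finitely many rational functions of $y$ occur as coefficients in
\eqref{eq:krec} and in \eqref{eq:generate} for $k<k_1$. Let $T>1$ exceed the
moduli of their finite poles. For $g=\sum g_jy^{-j-1}$ put
$\|g\|_m=\max_{j\le m}T^{m-j}|g_j|$, which is nondecreasing in $m$. Each of these
rational functions $f$ satisfies $\|fg\|_m\le C\|g\|_{m+C}$ and
$\|f\|_m\le CT^m$. Also $\|\partial_y^lg_Q\|_m=O(m^l\|g_Q\|_m)$ for fixed $l$.
Iterating \eqref{eq:krec} at most $k$ times therefore gives
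\[
  |\E(U^kP^m)|\le m^{C(k+1)}
  \Bigl(T^m+\max_{0\le i\le m+C(k+1)}T^{m-i}|\mu_i|\Bigr)
  \qquad(0\le k\le m,\ m\ge2).
\]
Take $m$ and $k$ as in Lemma \ref{lem:outer}(ii). The term $T^m$ is negligible,
since $w_m$ grows factorially. So some $i\le m+O(m^{1-\varepsilon})$ satisfies
\[
  T^{m-i}|\mu_i|\ge w_m\exp\bigl(-O(m^{1-\varepsilon}\log m)\bigr).
\]
If $i<m$, the log-convexity of $\Gamma$ gives $w_i/w_m\le(Cm^{-\tau})^{m-i}$.
Combined with Lemma \ref{lem:outer}(i), this forces $m-i=O(m^{1-\varepsilon})$.
Put $t_i=\mu_i/w_i$. Since the admissible $m$ have bounded gaps, for \emph{every}
large $m$ there is $i$ with
\begin{equation}\label{eq:near}
  |i-m|=O(m^{1-\delta}),\qquad|t_i|\ge\exp\bigl(-O(m^{1-\delta})\bigr).
\end{equation}

\smallskip
\noindent\emph{Step 4: shrinking the window to $J$.} We use a compactness
argument of Poincar\'e--Perron type. Write the recurrence \eqref{eq:rec} for the
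operator \eqref{eq:D} in terms of $t_m$. As
$w_{m+j}/w_m\sim(\rho\tau^\tau m^\tau)^j$, the coefficient of $t_{m+j}$, after
division by $w_m$, has order $m^{\deg p_j+\tau j}$. This exponent can be maximal
only for $j_0\le j\le j_1$. After division by the largest power of $m$, the
coefficients therefore converge to those of a nontrivial recurrence with constant
coefficients, of order at most $j_1-j_0\le J$. Its solutions on $\Z$ are
exponential polynomials, and are determined by any $J$ consecutive values. Choose
$S>1$ so that all its nonzero characteristic roots have modulus strictly between
$1/S$ and $S$.

Put $B_m=\max_{i\ge0}|t_i|S^{-|i-m|}$. By Lemma \ref{lem:outer}(i) the maximum is
attained, say at $i_m$. By \eqref{eq:near} we have
$B_m\ge\exp(-O(m^{1-\delta}))$, and in particular $i_m\to\infty$. It remains to
show that $\max_{0\le j<J}|t_{m+j}|/B_m$ is bounded away from zero for large $m$.

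Suppose it tends to zero along a subsequence. By the choice of $i_m$,
\begin{equation}\label{eq:peak}
  |t_{i_m+j}/t_{i_m}|\le S^{|i_m-m+j|-|i_m-m|}\le S^{|j|}.
\end{equation}
Along a further subsequence these ratios converge to a solution $(s_j)_{j\in\Z}$
of the limiting recurrence with $s_0=1$, and $i_m-m$ is constant or tends to
$\pm\infty$. If it is constant, $(s_j)$ has $J$ consecutive zeros and so
vanishes, which is absurd. If it tends to $+\infty$, then \eqref{eq:peak} gives
$|s_j|\le S^j$ for all $j\in\Z$. A nonzero exponential polynomial whose roots
have modulus less than $S$ cannot decay this fast as $j\to-\infty$. If it tends
to $-\infty$, then $|s_j|\le S^{-j}$, which is impossible in the same way as
$j\to+\infty$. This proves (b). \qed

\section{Remarks and corollaries}\label{sec:remarks}

\begin{remark}[Why tail estimates cannot prove the theorem]\label{rem:scope}
Let $P=(Z^2+ic)(W^2+ic)$, so that $\tau=2$ and $\rho=1$. Then
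\[
  \frac{\E(P^m)}{(2m)!}=\sum_{l=0}^m\binom ml^2(-c^2)^l\,\frac{(2m-2l)!}{(2m)!}
  \ \longrightarrow\ \mathrm J_0(c),
\]
where $\mathrm J_0$ is the Bessel function. Take $c$ to be a zero of
$\mathrm J_0$. The leading term then cancels, but by Theorem \ref{thm:main} the
rate of growth is unchanged.

Now replace the Gaussian by the rotation-invariant law under which $U$ has
density $u\mathrm K_0(u)\sim\sqrt{\pi u/2}\,e^{-u}$, where $\mathrm K_0$ is the
modified Bessel function. Under this law $U^{2j}$ has mean $4^j(j!)^2$. The $m$th
moment of the same polynomial becomes
\[
  4^m(m!)^2\sum_{l=0}^m\frac{(-c^2/4)^l}{(l!)^2}
  =-4^m(m!)^2\sum_{l>m}\frac{(-c^2/4)^l}{(l!)^2}=O(|c|^{2m}),
\]
and the factorial growth has disappeared.

The condition $c_{-b}(0)=0$, used in \eqref{eq:pole}, cannot simply be dropped
either. For $P=u+\frac{ic}2(z+z^{-1})$, which is not a polynomial in $Z,W$, the
number $\cL(\CT P^m)/m!$ is a partial sum of the series for $\mathrm J_0(c)$.
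Again $\cL(\CT P^m)$ grows at most exponentially.
\end{remark}

\begin{remark}[The two alternatives]
Alternative (a) can hold for a sequence that is not identically zero. Let
$P=Z+Z^2W^3$ and $Q=1-3W^2-ZW^3$. Then $\E(Q)=1$, the odd mixed moments vanish by
weight, and for $k\ge1$
\[
  \E(QP^{2k})=\binom{2k}k(3k)!-\binom{2k}{k-1}\bigl(3\,(3k-1)!+(3k)!\bigr)=0 .
\]
In (b), the error factor cannot be replaced by a power of $m$. For $P=U+Z+W$ we
have $\tau=\rho=1$, while $\E(P^m)/m!=\sum_j\binom{m-j}{j}/j!$ grows faster than
every power of $m$. We have not optimized $\delta$, and the implied constants are
not uniform in $P$ and $Q$.

For radial $Q$ the proof does not use Section \ref{sec:prime}. In particular it
gives a proof of $\GMC(2)$ with no reduction modulo primes.
\end{remark}

\begin{corollary}[$\GMC(2)$ under a growth hypothesis]\label{cor:gmc}
Let $P\in\C[X,Y]$ have degree at most $d$, where $d\ge1$, and put
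$r_m=\max_{0\le j<2d}|\E(P^{m+j})|^{1/m}$.
\begin{enumerate}
\item[(i)] $P-\E(P)$ is one-sided if and only if $\liminf r_m/\sqrt m=0$.
\item[(ii)] If $\liminf r_m=0$, then $P$ is one-sided, and $\E(QP^m)=0$ for all
$Q$ and all $m>\deg Q$. This applies whenever there are infinitely many runs of
$2d$ consecutive vanishing moments.
\end{enumerate}
\end{corollary}

\begin{proof}
If $P_0$ is not one-sided, Theorem \ref{thm:main} with $Q=1$ gives
$\liminf r_m/m^\tau>0$, and $\tau\ge1/2$. If $P_0$ is one-sided, then
$\E(P^m)=P(0,0)^m$ for all $m$. This proves (i), and shows in (ii) that $P=P_0$
is one-sided. The weights of $P^m$ then have modulus at least $m$, so $QP^m$ has
no term of weight zero for $m>\deg Q$.
\end{proof}

The scale $\sqrt m$ is optimal, as $P=X$ shows. For $d\ge2$ the polynomial
$Z^d+W^{d-1}$ has infinitely many runs of $2d-2$ vanishing moments, so the length
$2d$ is optimal to within one.

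\begin{corollary}[Polynomials with normal moments]\label{cor:normal}
If $|\E(P^m)|^{1/m}=o(m^{2/3})$, then $P-\E(P)$ is one-sided or $\deg P\le1$. In
particular, a complex polynomial in $X,Y$ with the moments of a nondegenerate
normal law has degree one.
\end{corollary}

\begin{proof}
Suppose $P_0$ is not one-sided. Theorem \ref{thm:main} gives $\tau<2/3$, so $P_0$
has no term of weight zero and is two-sided. If $\deg P\ge2$, then by symmetry we
may assume that $\supp P$ contains a point $(\alpha,\beta)$ of positive weight
with $\alpha\ge2$. It also contains a point $(\alpha',\beta')$ of negative
weight, for which $\beta'\ge1$. The segment joining them meets the diagonal at
$(t,t)=s(\alpha,\beta)+(1-s)(\alpha',\beta')$. Then
$t\ge\max(2s,1-s)\ge2/3$, a contradiction. For the last assertion, normal moments
satisfy the growth hypothesis, and $\E((P-\E P)^2)\ne0$ rules out one-sidedness.
\end{proof}

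The exponent $2/3$ is attained by $Z^2+W$.

\end{document}
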